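\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title[Extending projective modules to noncommutative orbifolds]{Extending projective modules from noncommutative tori to noncommutative orbifolds}
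\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $F\subset\GL_n(\Z)$ act on a noncommutative torus $A_\theta$. A finitely generated projective $A_\theta$-module can extend to $A_\theta\rtimes F$ only if its $\K_0$-class is invariant. We prove that this condition is sufficient for all Heisenberg modules when $F$ is cyclic, and for the fundamental modules, including the Bott module, when $F$ is arbitrary. If $\theta$ is not rational and the order of $F$ is square-free, it is sufficient for all finitely generated projective modules. The condition on the order is optimal: every other finite group acts on a simple noncommutative torus with an invariant module that does not extend. We also compute the range of the trace on $\K_0(A_\theta\rtimes F)$ in the square-free case.
\end{abstract}

\maketitle

\section{Introduction}

For a real skew-symmetric $n\times n$ matrix $\theta$, the noncommutative torus $A_\theta$ is the universal C*-algebra on unitaries $U_l$, $l\in\Z^n$, with
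\[
U_kU_l=e^{\pi i\,k^T\theta l}\,U_{k+l}.
\]
Let $F\subset\GL_n(\Z)$ be a finite group which preserves $\theta$, that is, $g^T\theta g=\theta$ for all $g\in F$. It acts on $A_\theta$ by $\alpha_g(U_l)=U_{gl}$, and $A_\theta\rtimes F$ is known as a noncommutative orbifold. We say that a finitely generated projective $A_\theta$-module \emph{extends} if it is the restriction of a finitely generated projective $A_\theta\rtimes F$-module. The class of such a module in $\K_0(A_\theta)$ is $F$-invariant. This article is about the converse.

The standard projective modules over $A_\theta$ are Rieffel's \emph{Heisenberg modules} \cite{Ri88}, which are completions of Schwartz spaces $\Sc(\R^m\times\Z^q\times K)$ with $n=2m+q$ and $K$ finite abelian. Whenever the upper left $2m\times2m$ corner $\theta_{11}$ of $\theta$ is invertible, there is a distinguished one with $K=0$, the \emph{fundamental module}. For $q=0$ it is the \emph{Bott module}.

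The study of noncommutative orbifolds began with the flip on two-dimensional tori \cite{BEEK}. In dimension two the Bott module was extended by Walters \cite{Wa95,Wa00} and by Echterhoff, L\"uck, Phillips and Walters \cite{ELPW}. Actions in higher dimensions were studied by Jeong and Lee \cite{JL}. Using metaplectic operators, Chakraborty and Luef \cite[Theorem 1.1]{CL} proved that the Bott module extends in every even dimension if $F$ is cyclic, and they asked whether the modules $\Sc(\R^m\times\Z^q)$ extend as well.

Two sufficient conditions have been found since, both for a cyclic group $F=\langle W\rangle$. Chakraborty \cite{Ch} extended the fundamental module when $W$ is block diagonal with respect to $\Z^{2m}\oplus\Z^q$. Chakraborty and Kundu \cite[Theorem 1.1]{CK} treated the Heisenberg bimodule attached to an element of $\mathrm{SO}(n,n|\Z)$, assuming that this element conjugates $W$ into $\GL_n(\Z)$ and that $1$ is not an eigenvalue of $W$. They also identify the resulting action on the Morita equivalent torus, which we do not consider here. Our first theorem replaces these hypotheses by the necessary one, and answers the question of Chakraborty and Luef.

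\begin{thm}\label{thmA}
Let $F\subset\GL_n(\Z)$ be a finite group which preserves $\theta$.
\begin{enumerate}
\item[(i)] Suppose that $\theta_{11}$ is invertible. The fundamental module extends if and only if its class is $F$-invariant, and this happens if and only if $F$ preserves the sublattice $\Z^{2m}\oplus0$. In particular, the Bott module extends for every finite group $F$.
\item[(ii)] Suppose that $F$ is cyclic or, more generally, that its Sylow subgroups are cyclic. Then a Heisenberg module extends if and only if its class is $F$-invariant.
\end{enumerate}
\end{thm}

Part (ii) fails for the quaternion group (Example \ref{exa:Q8}). An invariant module need not be a Heisenberg module, however, and one would like to know whether \emph{every} module with invariant class extends. The next two theorems, which are our main results, determine exactly the finite groups for which this is true. We call $\theta$ \emph{non-rational} if at least one of its entries is irrational, and we identify $\K_0(A_\theta)$ with $\K^0(\T^n)=\Lambda^{\ev}\Z^n$ as in Proposition \ref{prp:deform}.

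\begin{thm}\label{thmB}
Let $\theta$ be non-rational, let $F\subset\GL_n(\Z)$ be a finite group which preserves $\theta$, and let $\E$ be a finitely generated projective $A_\theta$-module.
\begin{enumerate}
\item[(i)] $\E$ extends if and only if $[\E]$ lies in the image of the forgetful map $\K_F^0(\T^n)\to\K^0(\T^n)$.
\item[(ii)] If $|F|$ is square-free, then $\E$ extends if and only if $[\E]$ is $F$-invariant. For any $F$, if $[\E]$ is invariant, then $\E^{\oplus\nu}$ extends, where $\nu$ is $|F|$ divided by the product of its distinct prime factors.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmC}
Let $F$ be a finite group whose order is not square-free. There are an embedding $F\subset\GL_n(\Z)$, an $F$-invariant $\theta$ with $A_\theta$ simple, and a finitely generated projective $A_\theta$-module $\E$ which is isomorphic to all its translates under $F$, such that $\E\oplus A_\theta^{\,j}$ does not extend for any $j\geq0$.
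\end{thm}

For rational $\theta$, Theorem \ref{thmB} holds after adding a free module, but not as stated (Remark \ref{rmk:rational}).

Let $\tau$ and $\tau^F$ be the canonical tracial states of $A_\theta$ and $A_\theta\rtimes F$. The range of $\tau^F$ was determined in \cite{Ch} for several examples, including the flip and the two-dimensional actions. We obtain a general formula.

\begin{cor}\label{corD}
Suppose that $|F|$ is square-free, or that $F$ is cyclic and acts freely on $\Z^n\setminus\{0\}$. Then for every $F$-invariant $\theta$,
\[
\tau^F\bigl(\K_0(A_\theta\rtimes F)\bigr)=\frac1{|F|}\,\exp(\theta)\bigl((\Lambda^{\ev}\Z^n)^F\bigr),
\]
where $\exp(\theta)\colon\Lambda^{\ev}\Z^n\to\R$ sends $1$ to $1$ and $e_{i_1}\wedge\dots\wedge e_{i_{2j}}$ to the corresponding pfaffian minor of $\theta$.
\end{cor}

These results have relatives in group cohomology. Adem, Ge, Pan and Petrosyan \cite{AGPP} proved that the Lyndon--Hochschild--Serre spectral sequence of $\Z^n\rtimes F$ collapses if $F$ is cyclic of square-free order, and conjectured the same for all cyclic groups. In the square-free case the groups $\K_*(C^*(\Z^n\rtimes F))$ are computed in \cite{SV}. Counterexamples to the conjecture were given by Langer and L\"uck \cite{LL} for orders divisible by $4$, and by Petrosyan and Putrycz \cite{PP} for the orders $4$, $8$ and $9$. Earlier, Totaro \cite{To} had found non-zero differentials for $F=\Z_p\times\Z_p$. For Theorem \ref{thmC} we need an invariant class of low degree which does not survive, for both groups of order $p^2$ and every prime $p$. It is constructed in Section \ref{sec:counter}.

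Theorem \ref{thmA} is proved in Sections \ref{sec:heis} and \ref{sec:heisorb}, and Theorem \ref{thmB} in Sections \ref{sec:positive} and \ref{sec:squarefree}.

\medskip
Notation: we write $e(x)=e^{2\pi ix}$, $L=\Z^n$, $V=\R^n$ and $\theta(k,l)=k^T\theta l$. The dual torus of $L$ is $\widehat L$, and $F$ acts on $V^*$ by $gv=v\circ g^{-1}$. Modules over C*-algebras are right modules, and inner products are linear in the second variable. In the proofs, actions on lattices need not be faithful.

\section{Basics on noncommutative tori and orbifolds}

Put $A=A_\theta$ and $B=A\rtimes F$. Then $B$ is a twisted group C*-algebra of $L\rtimes F$, with canonical unitaries $U_l\delta_g$. By \cite[Proposition 4.5]{ELPW}, a finitely generated projective $A$-module $\E$ extends if there is a linear action $w$ of $F$ on $\E$ with
\begin{equation}\label{eq:cov}
w_g(\xi a)=w_g(\xi)\,\alpha_g(a),\qquad \xi\in\E,\ a\in A.
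\end{equation}
Conversely, an extension gives such an action by $w_g\xi=\xi\delta_g^{-1}$.

Let $r\colon\K_0(B)\to\K_0(A)^F$ be restriction of modules. It is induced by the regular representation $B\to M_{|F|}(A)$, so that $\tau\circ r=|F|\,\tau^F$. If $F'\subset F$ is a subgroup with restriction map $r_{F'}$, and $i$ is induced by the inclusion $A\rtimes F'\subset B$, then
\begin{equation}\label{eq:mackey}
r\circ i=\sum_{gF'\in F/F'}g\circ r_{F'}.
\end{equation}

The Chern character identifies the ring $\K^*(\widehat L)$ with $H^*(\widehat L;\Z)=\Lambda L$. Let
\[
\I(L)\subset(\Lambda L)^F
\]
be the image of the forgetful map $\K^*_F(\widehat L)\to\K^*(\widehat L)$. It is a $\Z_2$-graded subring, it is natural for equivariant maps of lattices, and it contains all norms $\sum_ggx$.

\begin{prp}\label{prp:deform}
There is an $F$-equivariant isomorphism $\K_0(A_\theta)\cong\Lambda^{\ev}L$ which sends $[1]$ to $1$ and the image of $r$ onto the even part of $\I(L)$.
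\end{prp}

\begin{proof}
The algebras $A_{t\theta}$, $0\le t\le1$, are the fibres of a twisted crossed product $\mathcal A$ of $C[0,1]$ by $L$, on which $F$ acts. For a homotopy of cocycles on a countable amenable group, all evaluation maps induce isomorphisms in $\K$-theory \cite[Section 1]{ELPW}. This applies to $\mathcal A\to A_{t\theta}$ and to $\mathcal A\rtimes F\to A_{t\theta}\rtimes F$. These maps commute with the regular representations, and for $t=0$ the map $r$ is the forgetful map, by the Green--Julg theorem.
\end{proof}

We shall use three further known facts.
\begin{enumerate}
\item[(F1)] Connes' Chern character $\K_0(A_\theta)\to\Lambda^{\ev}V$ is injective and $F$-equivariant, and its component of degree zero is $\tau$. Its image is obtained from $\Lambda^{\ev}L$ by contraction with $\exp(\pm\theta)$, the sign depending on conventions \cite{Co,El}.
\item[(F2)] All tracial states of $A_\theta$ agree on $\K_0(A_\theta)$ \cite{El}.
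\item[(F3)] If $\theta$ is non-rational, every class of positive trace is the class of a finitely generated projective module, and two such modules with the same class are isomorphic \cite[Theorems 6.1 and 7.1]{Ri88}.
\end{enumerate}

\section{Heisenberg modules over noncommutative tori}\label{sec:heis}

We recall the construction of \cite[Sections 2--4]{Ri88}. Let $M=\R^m\times\Z^q\times K$ and $G=M\times\widehat M$. Translations and modulations give an irreducible projective representation $\pi_0$ of $G$ on $\Hi=L^2(M)$. It satisfies $\pi_0(z)\pi_0(z')=\rho(z,z')\pi_0(z')\pi_0(z)$ for a bicharacter $\rho$ which identifies $G$ with its dual. We write $\perp$ for annihilators with respect to $\rho$.

The data of a Heisenberg module are an injective homomorphism $T\colon L\to G$ with discrete cocompact image, and operators $\lambda_l\in\T\,\pi_0(Tl)$ with
\begin{equation}\label{eq:weyl}
\lambda_k\lambda_l=e(-\theta(k,l)/2)\,\lambda_{k+l}.
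\end{equation}
On $\Sc(M)$ one puts
\[
\xi U_l=\lambda_l\xi,\qquad\langle\xi,\eta\rangle=\sum_{l\in L}(\lambda_l\xi\,|\,\eta)_{\Hi}\,U_l.
\]
The completion $\E$ is a finitely generated projective Hilbert $A$-module. The inclusions $\Sc(M)\subset\E\subset\Hi$ are continuous, and $\Hi$ is the completion of $\E$ for $\tau\langle\cdot,\cdot\rangle$.

For the fundamental module, $G=\R^{2m}\times\Z^q\times\T^q$ and $T$ has the form
\begin{equation}\label{eq:fund}
T(l_1,l_2)=(T_{11}l_1,\ l_2,\ *),\qquad(l_1,l_2)\in\Z^{2m}\oplus\Z^q,
\end{equation}
where $T_{11}$ carries $\theta_{11}$ to the standard symplectic form. On functions supported in $\R^m\times\{0\}$, the operator $\lambda_{(l_1,0)}$ is the Weyl operator of $T_{11}l_1$. The full formulas are in \cite[Section 3]{CL}.

\begin{dfn}
Let $f$ be a real alternating form on $V^*$. A \emph{gauge lift with curvature $f$} is a family of unitaries $R_v$, $v\in V^*$, on $\Hi$ which preserve $\E$, such that $v\mapsto R_v\xi$ is continuous in the norm of $\E$ for each $\xi\in\E$, and
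\[
R_v\lambda_l=e(v(l))\,\lambda_lR_v,\qquad R_vR_{v'}=e(f(v,v')/2)\,R_{v+v'}.
\]
\end{dfn}

The next lemma is the integrated form of Rieffel's constant curvature connection.

\begin{lem}\label{lem:lift}
There are a homomorphism $\Phi\colon V^*\to G$ which is a local isomorphism, and a gauge lift with $R_v\in\T\,\pi_0(\Phi v)$. If $[\E]$ is $F$-invariant, then so is the curvature $f$ of this lift.
\end{lem}

\begin{proof}
The map $G\to\widehat L$, $z\mapsto\rho(z,T\,\cdot)$, is onto and has the discrete kernel $T(L)^\perp$. So the universal covering $V^*\to\widehat L$ lifts to a local isomorphism $\Phi$. After multiplying $\pi_0(\Phi v)$ by a quadratic phase, we obtain operators $R_v$ which satisfy both relations. They preserve $\Sc(M)$ and the module norm, and $v\mapsto R_v\xi$ is smooth in $\Sc(M)$. Hence they form a gauge lift.

The derivative of $R$ at $0$ is a connection on $\Sc(M)$ with scalar curvature $2\pi if$. The degree two component of the Chern character of $\E$ is therefore $\tau([\E])f$, up to a universal non-zero constant \cite[Section 4]{Ri88}. Since $\tau([\E])>0$, the last claim follows from (F1).
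\end{proof}

The following lemma allows us to work entirely in the Hilbert space $\Hi$.

\begin{lem}\label{lem:reg}
Let $R$ be a gauge lift, let $g\in F$, and let $w$ be a bounded operator on $\Hi$ with $w\lambda_l=\lambda_{gl}w$ and $wR_v=R_{gv}w$ for all $l$ and $v$. Then $w\E\subset\E$, and $w(\xi a)=w(\xi)\alpha_g(a)$ for $\xi\in\E$ and $a\in A$.
\end{lem}

\begin{proof}
The last formula holds in $\Hi$ by linearity and continuity. For $\xi\in\E$ let $\Theta_\xi\colon L^2(A,\tau)\to\Hi$ be the operator $a\mapsto\xi a$, which has norm $\|\xi\|$. Define unitaries on $L^2(A,\tau)$ by $u_gU_l=U_{gl}$ and $u_vU_l=e(v(l))U_l$. For $\xi,\eta\in\E$, the operator
\[
b(\eta,\xi)=\Theta_\eta^*\,w\,\Theta_\xi\,u_g^*
\]
commutes with right multiplication by $A$, so it lies in $A''$. From $R_v\Theta_\xi=\Theta_{R_v\xi}u_v$ and $u_gu_v=u_{gv}u_g$ we get
\[
u_{gv}\,b(\eta,\xi)\,u_{gv}^*=b(R_{gv}\eta,R_v\xi).
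\]
The right hand side is norm continuous in $v$. Hence $b(\eta,\xi)$ is the norm limit of its Fej\'er means, which are finite linear combinations of the $U_l$. Thus $b(\eta,\xi)\in A$. If $(\eta_j)$ is a finite frame of $\E$, then $\sum_j\Theta_{\eta_j}\Theta_{\eta_j}^*=1$, and so $w\xi=\sum_j\eta_j\,b(\eta_j,\xi)\in\E$.
\end{proof}

\section{Heisenberg modules over noncommutative orbifolds}\label{sec:heisorb}

As in \cite{CL,Ch,CK}, the group will act by metaplectic operators in the sense of Weil \cite{We}. The difference is that we do not let $F$ act on $G$. We use the group $L\times V^*$, on which it acts canonically, and we then have to choose a character of the radical invariantly.

Let $D$ be a discrete abelian group with an alternating form $\Omega\colon D\times D\to\Z$. A \emph{semicharacter} is a map $\psi\colon D\to\T$ with $\psi(d)\psi(d')=(-1)^{\Omega(d,d')}\psi(d+d')$. The next lemma is analogous to Atiyah's observation \cite{At} that an automorphism of a compact Riemann surface fixes a spin structure.

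\begin{lem}\label{lem:semi}
If a finite group $F$ with cyclic Sylow subgroups acts on $(D,\Omega)$, then there is an $F$-invariant semicharacter.
\end{lem}

\begin{proof}
First let $F=\langle g\rangle$. The set $\widetilde D=\T\times D$ is an abelian group under
\[
(s,d)(s',d')=\bigl((-1)^{\Omega(d,d')}ss',\,d+d'\bigr),
\]
and $g(s,d)=(s,gd)$ is an automorphism. The elements $g(x)x^{-1}$ form a subgroup. This subgroup meets $\T$ trivially, because $gd=d$ implies $g(s,d)=(s,d)$. Since $\T$ is divisible, the identity of $\T$ extends to a character of $\widetilde D$ which is trivial on this subgroup. Its restriction to $\{1\}\times D$ is an invariant semicharacter.

In general the semicharacters form a torsor under $\widehat D$. The obstruction to a fixed point is a class in $H^1(F;\widehat D)$. It vanishes on every Sylow subgroup, and hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
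The proof has three parts.

\smallskip\noindent
{\bf First part (the Bott module).} Here the $\lambda_l$ belong to the irreducible family of Weyl operators $\lambda_x$, $x\in V$, which satisfy \eqref{eq:weyl}. Define $x(v)\in V$ by $\theta(\cdot,x(v))=v$. Then $R_v=\lambda_{x(v)}$ is a gauge lift, and $x(gv)=gx(v)$. By the Stone--von Neumann theorem there are unitaries $w_g$, unique up to scalars, with $w_g\lambda_xw_g^*=\lambda_{gx}$.

Write $\lambda_{tx}=\exp(itQ_x)$, and let $(x_j)$ be an orthonormal basis for an $F$-invariant inner product on $V$. The harmonic oscillator $\sum_jQ_{x_j}^2$ commutes with each $w_g$, and its lowest eigenspace is a line, spanned by a Gaussian. Normalise $w_g$ so that it fixes this Gaussian. By uniqueness, $w$ is then a representation of $F$. By Lemma \ref{lem:reg} it preserves $\E$ and satisfies \eqref{eq:cov}.

\smallskip\noindent
{\bf Second part (fundamental modules).} Put $L_1=\Z^{2m}\oplus0$. Suppose that $[\E]$ is invariant. Then the form $f$ of Lemma \ref{lem:lift} is invariant. The differential of $\Phi$ identifies $f$ with the commutator form on the Lie algebra of $\R^{2m}\times\T^q$, whose radical is the Lie algebra of $\T^q$. By \eqref{eq:fund}, the radical of $f$ is therefore the annihilator of $L_1$ in $V^*$. Hence $F$ preserves $L_1$.

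Now suppose that $F$ preserves $L_1$. The Schwartz functions supported in $\R^m\times\{0\}$ have inner products in $A_{\theta_{11}}\subset A$, and their closure is the Bott module $\E_1$ of $A_{\theta_{11}}$. The map
\[
\E_1\otimes_{A_{\theta_{11}}}A\to\E,\qquad\xi\otimes a\mapsto\xi a,
\]
preserves inner products. Its range contains all Schwartz functions with finite support in the variable of $\Z^q$, so it is an isomorphism. The first part gives an action $w$ of $F$ on $\E_1$, and $w_g\otimes\alpha_g$ satisfies \eqref{eq:cov}. So $\E$ extends, and this in turn implies that $[\E]$ is invariant. This proves (i).

\smallskip\noindent
{\bf Third part (general Heisenberg modules).} Let $F$ have cyclic Sylow subgroups, let $[\E]$ be invariant, and take $\Phi$, $R$ and $f$ from Lemma \ref{lem:lift}. On $P=L\times V^*$ define $\pi(l,v)=e(v(l)/2)\lambda_lR_v$. Then $\pi(z)\pi(z')=e(\Omega(z,z')/2)\,\pi(z+z')$, where
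\[
\Omega\bigl((l,v),(l',v')\bigr)=-\theta(l,l')+v(l')-v'(l)+f(v,v').
\]
This form is alternating and $F$-invariant. Hence $D=\{z\in P:\Omega(z,P)\subset\Z\}$ is an $F$-invariant subgroup.

The map $h\colon P\to G$, $h(l,v)=Tl+\Phi v$, is a local isomorphism and pulls $\rho$ back to $e(\Omega)$. Its image $G_1$ is open and cocompact, so it has finite index and $G_1^\perp$ is finite. We have $D=h^{-1}(G_1^\perp)$, which is discrete. We draw three conclusions.
\begin{enumerate}
\item[(a)] The group $P/D\cong G_1/(G_1\cap G_1^\perp)$ is identified with its dual by $e(\Omega)$, because $(G_1\cap G_1^\perp)^\perp=G_1+G_1^\perp$. So the Stone--von Neumann--Mackey theorem \cite[Theorem 1.2]{Mu} applies: for every semicharacter $\psi$ of $D$ there is, up to equivalence, exactly one irreducible $e(\Omega/2)$-representation $\pi_\psi$ of $P$ in which $D$ acts by the scalars $\psi$.
\item[(b)] The finite group $G/G_1$ acts on the commutant of $\pi(P)$, and fixes only the scalars. So this commutant is finite dimensional. Thus $\Hi$ is a finite sum of irreducible subspaces $\Hi_j$, and $D$ acts on $\Hi_j$ by a semicharacter $\psi_j$.
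\item[(c)] The projection $D\to V^*$ is injective, since $T(L)$ is torsion free. Its image lies in the discrete group $\Phi^{-1}(T(L)+G_1^\perp)$. Hence every character of $D$ has the form $(l,v)\mapsto\chi(v)$ for a character $\chi$ of $V^*$.
\end{enumerate}

Choose an invariant semicharacter $\psi$ by Lemma \ref{lem:semi}. By (c) there are characters $\chi_j$ of $V^*$ which give $\psi/\psi_j$ on $D$. Replace $R_v$ by the operator which equals $\chi_j(v)R_v$ on $\Hi_j$. The projections onto the $\Hi_j$ are module endomorphisms of $\E$, by Lemma \ref{lem:reg} with $g=1$. So the new family is again a gauge lift with curvature $f$. The module structure has not changed, but $\pi$ is now a multiple of $\pi_\psi$.

Since $\Omega$ and $\psi$ are invariant, (a) gives unitaries $w_g$, unique up to scalars, with $w_g\pi_\psi(z)w_g^*=\pi_\psi(gz)$. We have $H^2(F;\T)=0$, because the Sylow subgroups are cyclic. So the scalars can be chosen to make $w$ a representation. Let it act diagonally on $\Hi$. By Lemma \ref{lem:reg} it preserves $\E$ and satisfies \eqref{eq:cov}. This proves (ii).
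\end{proof}

\begin{exa}\label{exa:Q8}
Let the quaternion group $Q_8$ act by left multiplication on the lattice $\Pi\subset\mathbb H$ of Hurwitz quaternions. The form $c(x,y)=\operatorname{Re}(x(i+j)\bar y)$ is alternating, invariant, integral and unimodular. By the Zak transform, the line bundle on $\mathbb H/\Pi$ with Chern class $c$ is a Heisenberg module for $\theta=0$, and its class is invariant.

If it extended, averaging would give it an invariant connection of constant curvature. The holonomy along straight loops through the origin would be an invariant semicharacter $\psi$ of $(\Pi,c)$, and so $\psi(gx-x)=(-1)^{c(gx,x)}$ for all $g$ and $x$. But $y=(1-i+j+k)/2$ satisfies $jy-y=i-1$, while $c(jy,y)=0$ and $c(i,1)=-1$. So this module does not extend.
\end{exa}

\section{From $\K$-theory classes to projective modules}\label{sec:positive}

In this section $\theta$ is non-rational and $F$ is any finite group. We must lift a positive class in the image of $r$ to a \emph{positive} class in $\K_0(B)$. The algebra $B$ need not be simple, and its traces need not agree on $\K_0(B)$, so an arbitrary lift will not do.

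\begin{lem}\label{lem:comparison}
If $\xi\in\K_0(B)$ satisfies $\sigma(\xi)>0$ for every tracial state $\sigma$ of $B$, then $\xi$ is the class of a finitely generated projective module.
\end{lem}

\begin{proof}
We first show that $B$ absorbs the Jiang--Su algebra $\mathcal Z$; see \cite{EV} for results of this kind for nilpotent groups. Let $\widetilde L=\Lambda^2L\times L$, with the product $(c,k)(c',l)=(c+c'+k\wedge l,\,k+l)$. Then $B$ is a quotient of the C*-algebra of the finitely generated virtually nilpotent group $\widetilde L\rtimes F$. By \cite{EGM}, $B$ and all its quotients have finite decomposition rank.

Let $Z=\{l:\theta(l,L)\subset\Z\}$. The $U_l$ with $l\in Z$ generate a central subalgebra $C(Y)$ of $A$, where $Y$ is a torus or a point. The fibres $A_y$ are twisted group algebras of the infinite group $L/Z$ with non-degenerate commutator, so they are infinite dimensional and simple \cite{Sl}. Thus $B$ is a $C(Y/F)$-algebra whose fibres are matrix algebras over the $A_y\rtimes F_y$, where $F_y$ is the stabiliser of $y$. Each of these is a finite direct sum of simple algebras \cite[Theorem 3.1]{Ri80}. The summands are separable, unital, infinite dimensional and of finite decomposition rank, hence $\mathcal Z$-stable \cite{Wi}. A separable $C(X)$-algebra with $\mathcal Z$-stable fibres over a finite dimensional compact metrisable space $X$ is $\mathcal Z$-stable \cite[Theorem 4.6]{HRW}. So $B$ is $\mathcal Z$-stable.

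It follows from \cite[Section 4]{Ro} that a projection $e'$ over $B$ is subequivalent to a full projection $e$ as soon as every normalised dimension function is strictly smaller on $e'$ than on $e$. On projections, such functions are given by tracial states, because $B$ is exact \cite{Ha}. Write $\xi=[e]-[e']$, and add $1$ to both projections to make $e$ full. Then $e'$ is subequivalent to $e$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:dense}
Let $\eta\in\ker r$, $t\in\R$ and $\varepsilon>0$. There is $\kappa\in\ker r$ such that $|\sigma(\kappa)-t\sigma(\eta)|<\varepsilon$ for every tracial state $\sigma$ of $B$.
\end{lem}

\begin{proof}
Put $L_0=\{l:\theta(l,L)\subset\Q\}$. Then $L/L_0$ is a non-zero lattice. Let $F_0$ be the kernel of the action of $F$ on it. By Maschke's theorem there is an invariant sublattice $L_2$ such that $L'=L_0\oplus L_2$ has finite index in $L$. Replacing $L_2$ by a multiple, we may assume that $\theta(L_0,L_2)\subset\Z$. The group $F_0$ acts trivially on $L_2$. Moreover,
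\begin{equation}\label{eq:irr}
\text{for every }l\notin L_0\text{ there is }k\in L_2\text{ with }\theta(k,l)\notin\Q.
\end{equation}
Let $A_0$, $A_2$ and $A'=A_0\otimes A_2$ be the subalgebras of $A$ belonging to $L_0$, $L_2$ and $L'$. By \eqref{eq:irr}, $A_2$ has a unique tracial state and $\tau(\K_0(A_2))$ is dense in $\R$. The subgroup $L'\rtimes F_0$ has finite index $d$ in $L\rtimes F$, and it generates the subalgebra
\[
B'=B_0\otimes A_2\subset B,\qquad B_0=A_0\rtimes F_0.
\]
Let $r'\colon\K_0(B)\to\K_0(B')$ be restriction, and let $i'\colon\K_0(B')\to\K_0(B)$ be induced by the inclusion.

We claim that $\sigma(U_l\delta_g)=0$ unless $l\in L_0$ and $g\in F_0$. If $g\in F_0$ and $l\notin L_0$, then conjugation by $U_k$, with $k$ as in \eqref{eq:irr}, multiplies $U_l\delta_g$ by a scalar different from $1$, and the claim follows. If $g\notin F_0$, choose $k\in L$ with $k-gk\notin L_0$. The conjugates $U_{jk}U_l\delta_gU_{jk}^*$, $j\in\Z$, are scalar multiples of $U_{l+j(k-gk)}\delta_g$. By the first case they are orthonormal in $L^2(B,\sigma)$. They all have the same inner product with $1$, and this must vanish by Bessel's inequality.

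Thus $\sigma$ factors through the canonical conditional expectation $E'\colon B\to B'$. The map $r'$ is induced by the homomorphism $b\mapsto(E'(u_s^*bu_{s'}))_{s,s'}$, where the $u_s$ are the unitaries of $d$ coset representatives. Therefore
\begin{equation}\label{eq:d}
\sigma(i'r'\eta)=d\,\sigma(\eta).
\end{equation}

By the K\"unneth theorem,
\[
\K_0(B')=\bigl(\K_0(B_0)\otimes\K_0(A_2)\bigr)\oplus\bigl(\K_1(B_0)\otimes\K_1(A_2)\bigr),
\]
and likewise for $A'$. Traces vanish on the second summand, since it is generated by images of the reduced Bott class of $C(\T^2)$. On the first summand $\sigma(\zeta\otimes\beta)=\sigma(\zeta\otimes1)\tau(\beta)$, since $A_2$ has a unique tracial state. Write the first component of $r'\eta$ as $\sum_j\zeta_j\otimes\beta_j$, with $(\beta_j)$ a basis of $\K_0(A_2)$. As $\eta$ restricts to zero on $A$, and hence on $A'$, each $\zeta_j$ restricts to zero on $A_0$.

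For arbitrary $\beta_j'\in\K_0(A_2)$ put $\kappa=i'(\sum_j\zeta_j\otimes\beta_j')$. For a $B'$-module $X$, the $A$-module $X\otimes_{B'}B$ is the direct sum of the translates of $X\otimes_{A'}A$ by representatives of $F/F_0$. Hence $\kappa\in\ker r$. By \eqref{eq:d},
\[
\sigma(\kappa)-t\sigma(\eta)=\sum_j\sigma(\zeta_j\otimes1)\Bigl(\tau(\beta_j')-\frac td\,\tau(\beta_j)\Bigr).
\]
The numbers $\sigma(\zeta_j\otimes1)$ are bounded independently of $\sigma$. So the density of $\tau(\K_0(A_2))$ allows us to make this uniformly small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
By Proposition \ref{prp:deform}, it remains to show that a non-zero module $\E$ with $[\E]=r(\xi)$ extends. Put $x=[\E]$, and let $i\colon\K_0(A)\to\K_0(B)$ be induced by the inclusion. By \eqref{eq:mackey}, the class $\eta=|F|\xi-i(x)$ lies in $\ker r$. By (F2), every tracial state $\sigma$ of $B$ satisfies
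\[
\sigma(\xi)-\frac{\sigma(\eta)}{|F|}=\frac{\tau(x)}{|F|}>0.
\]
Lemma \ref{lem:dense} gives $\kappa\in\ker r$ with $\sigma(\xi-\kappa)>0$ for all $\sigma$. By Lemma \ref{lem:comparison}, $\xi-\kappa$ is the class of a finitely generated projective $B$-module. Its restriction to $A$ has class $x$, so it is isomorphic to $\E$ by (F3).
\end{proof}

\begin{rmk}\label{rmk:rational}
For arbitrary $\theta$, the class $[\E]$ lies in the image of $r$ if and only if $\E\oplus A^j$ extends for some $j$. Indeed, free $A$-modules extend, and every class in $\K_0(B)$ becomes positive after adding a multiple of $[B]$.

For $\theta=0$ the free summand cannot be omitted. On $\T^5$ there is a stably trivial, non-trivial bundle of rank two, pulled back from the bundle on $S^5$ given by the generator of $\pi_4(SU(2))$. Pull it back to $\T^5\times\T^5$ along the first projection, and let $\Z_2$ exchange the factors. The resulting bundle has invariant class, but it is not isomorphic to its translate.
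\end{rmk}

\section{$\K$-theory for groups of square-free order}\label{sec:squarefree}

The exact sequences \eqref{eq:koszul} in the next proof are used in a similar way by Davis and L\"uck \cite{DL}.

\begin{prp}\label{prp:prime}
If $F$ has prime order $p$, then $\I(L)=(\Lambda L)^F$ for every $F$-lattice $L$.
\end{prp}

\begin{proof}
Let $I\subset\Z F$ be the augmentation ideal. By the Diederichsen--Reiner theorem \cite[\S34]{CR}, $L$ has an invariant sublattice $L'$ of index prime to $p$ which is a direct sum of copies of $\Z$, $\Z F$ and $I$. For $x\in(\Lambda L)^F$, the class $px$ is a norm, and $jx\in\Lambda L'$ for some $j$ prime to $p$. So we may assume that $L=L'$.

Let $\gr\I$ be the graded ring spanned by the lowest degree terms of the elements of $\I(L)$. By descending induction on the degree, it suffices to prove that $\gr\I=(\Lambda L)^F$. Besides the norms, $\gr\I$ contains the following elements.
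\begin{enumerate}
\item[(a)] Every invariant product $l_1\wedge\dots\wedge l_j$ of distinct elements of a basis of $L$. Indeed, these elements span an invariant sublattice $L_1$ on which $F$ acts with determinant $1$. The tangent space of $\widehat{L}_1$ at the identity is then the sum of a complex representation and a trivial one, so it has an equivariant Bott class. Extend this class by zero from an invariant disc, and pull it back to $\widehat L$.
\item[(b)] For odd $p$, every $c\in(\Lambda^2L)^F$. Indeed, view $c$ as an alternating form on $V^*$, and let $k\in L^*$ act on $V^*\times\mathbb C$ by $(v,z)\mapsto(v+k,\,e(c(k,v))z)$. The quotient is an $F$-equivariant line bundle on $\widehat L$ with Chern character $\exp(\pm2c)$. So $2c\in\gr\I$, and $pc$ is a norm.
\end{enumerate}
It remains to see that these elements generate the ring $\widehat H^0(F;\Lambda L)$ of invariants modulo norms.

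If $p=2$, then $F$ permutes a basis of $L$ up to sign, and hence also the monomial basis of $\Lambda L$. So the elements (a) span $\widehat H^0(F;\Lambda L)$.

Let $p$ be odd, and write $L=L''\oplus I^b$ with $L''$ a permutation lattice. Then $\Lambda L''$ is the direct sum of a free $\Z F$-module and of trivial modules spanned by elements of type (a). So we only have to consider $\widehat H^0(F;\Lambda(I^b))$. Let $a\in\widehat H^1(F;I)$ be the class of $0\to I\to\Z F\to\Z\to0$. For $1\le j\le p-1$, contraction with the augmentation gives an exact sequence
\begin{equation}\label{eq:koszul}
0\to\Lambda^jI\to\Lambda^j(\Z F)\to\Lambda^{j-1}I\to0
\end{equation}
whose middle term is free. The wedge product maps the sequence defining $a$, tensored with $\Lambda^{j-1}I$, to \eqref{eq:koszul}. So the connecting map is multiplication by $a$, up to sign. It follows that multiplication by $a$ is an isomorphism
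\[
\widehat H^s(F;\Lambda^{j-1}I\otimes X)\to\widehat H^{s+1}(F;\Lambda^jI\otimes X)
\]
for every $s$ and every lattice $X$. Since $I$ has rank $p-1$, the ring $\widehat H^*(F;\Lambda(I^b))$ is generated over $\widehat H^*(F;\Z)=\mathbb F_p[u^{\pm1}]$, where $\deg u=2$, by the $b$ copies $a_1,\dots,a_b$ of $a$. Its part of degree zero is therefore generated by the classes $u^{-1}a_ia_j\in\widehat H^0(F;\Lambda^2(I^b))$. These are of type (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
Let $x\in\K_0(A)^F$, and let $p$ be a prime dividing $|F|$. By Propositions \ref{prp:deform} and \ref{prp:prime}, $x$ lies in the image of the restriction map for a subgroup of order $p$. By \eqref{eq:mackey}, $(|F|/p)x$ lies in the image of $r$. The greatest common divisor of the numbers $|F|/p$ is $\nu$, so $\nu x$ lies in the image of $r$. This holds for every $\theta$. For non-rational $\theta$ we conclude by part (i).
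\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Contraction with $\exp(\pm\theta)$ commutes with $F$. So by (F1) and $\tau\circ r=|F|\tau^F$, it suffices to show that $r$ maps onto $\K_0(A)^F$. For square-free order this has just been done.

If $F$ is cyclic and acts freely on $L\setminus\{0\}$, then $\widehat H^s(F;\Lambda^jL)=0$ whenever $s+j$ is odd \cite[Theorem 0.1]{LL}. Consider the spectral sequence with $E_2^{s,t}=H^s(F;\K^t(\widehat L))$ of the fibration $EF\times_F\widehat L\to BF$. All differentials starting at $E^{0,0}$ have zero target. Hence every class in $\K^0(\widehat L)^F$ extends over the preimage of every skeleton of $BF$. By the completion theorem \cite[Theorem 2.1]{AS}, the $\K$-groups of these preimages are pro-isomorphic to the quotients of $\K_F^*(\widehat L)$ by the powers of the augmentation ideal of $R(F)$. So the class comes from $\K_F^0(\widehat L)$, and Proposition \ref{prp:deform} applies.
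\end{proof}

\section{Invariant modules which do not extend}\label{sec:counter}

Fix a prime $p$, and let $\Bbbk=\Z_{(p)}$ be the localisation of $\Z$ at $p$. We first construct an obstruction with twisted coefficients, then pass to trivial coefficients, and finally to $\K$-theory. The obstruction comes from the denominator $p$ in the series of the logarithm. That the first obstruction to formality of this kind is governed by derived $p$-th symmetric powers is also a theme of Petrov's work \cite{Pe}, although we use none of his results.

\subsection{Truncated group rings}

For a lattice $X$ write $X_\Bbbk=X\otimes\Bbbk$, and let $S^j(X)$ be the $j$-th symmetric power of $X_\Bbbk$. Put $P_j(X)=\Bbbk[X]/\mathfrak a^{j+1}$, where $\mathfrak a$ is the augmentation ideal of the group ring. There is a natural exact sequence of free $\Bbbk$-modules
\begin{equation}\label{eq:passi}
0\to S^j(X)\to P_j(X)\to P_{j-1}(X)\to0,
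\end{equation}
whose first map sends $x_1\cdots x_j$ to $\prod_i([x_i]-1)$. We apply these functors degreewise to simplicial lattices, and regard simplicial modules as chain complexes. We write $Y[j]$ for a module $Y$ placed in degree $j$. Group cohomology with coefficients in a complex means hypercohomology.

Let $BX$ be the nerve of $X$, so that $(BX)_j=X^j$. Then $\Bbbk[BX]$ is the bar complex of the group $X$, and $\bigoplus_jS^j(BX)$ is the bar complex of the polynomial algebra on $X_\Bbbk$. Both have homology $\Lambda X_\Bbbk$. The class $x_1\wedge\dots\wedge x_j$ is represented by the shuffle product of the $1$-cycles $[x_i]-1$ in the first complex, and of the $1$-cycles $x_i$ in the second. In particular,
\begin{equation}\label{eq:dec}
S^j(BX)\simeq\Lambda^jX_\Bbbk[j].
\end{equation}
The first shuffle product lies in $\mathfrak a^j$ and lifts the second. By induction on \eqref{eq:passi} we obtain the following facts:
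\begin{itemize}
\item $P_p(BX)$ has no homology above degree $p$;
\item $\Bbbk[BX]\to P_p(BX)$ is an isomorphism on $H_j$ for $j\le p$, so its kernel has no homology in degrees $\le p$;
\item $S^p(BX)\to P_p(BX)$ is an isomorphism on $H_p$, compatible with the identifications with $\Lambda^pX_\Bbbk$.
\end{itemize}

\subsection{Groups of order $p^2$}

Let $\Delta$ be a group of order $p^2$, and let $I$ be the kernel of the augmentation $\epsilon\colon\Z\Delta\to\Z$. Put $\zeta=e(1/p)$, and choose a surjection $\chi\colon\Delta\to\langle\zeta\rangle$. Let $J$ be $\Z[\zeta]$ with $\Delta$ acting through $\chi$, and let $\Oo$ be $\Bbbk[\zeta]$ with the \emph{trivial} action. Our lattice is
\[
N=I\otimes_\Z J.
\]

Define a simplicial $\Delta$-lattice $E$ by
\[
E_j=\{(x_0,\dots,x_j)\in(\Z\Delta)^{j+1}:\epsilon(x_0)=\dots=\epsilon(x_j)\},
\]
where faces omit an entry and degeneracies repeat one. Taking successive differences gives a surjection $E\to BI$, whose kernel is the constant simplicial lattice $\Z\Delta$. The equivariant map $\epsilon\colon E\to\Z$ is a homotopy equivalence of simplicial abelian groups once the action is forgotten. So it stays a quasi-isomorphism when any of our functors is applied. In the derived category of $\Bbbk\Delta$-modules we obtain a morphism
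\[
\omega\colon\Bbbk\simeq S^p(E)\to S^p(BI).
\]

The next lemma is the place where the order of $\Delta$ matters.

\begin{lem}\label{lem:inj}
Let $X$ be a $\Bbbk\Delta$-module which is free of finite rank over $\Bbbk$, and on which $\ker\chi$ acts trivially. Then $\omega_*\colon H^1(\Delta;X)\to H^1(\Delta;S^p(BI)\otimes X)$ is injective.
\end{lem}

\begin{proof}
The kernel $Y$ of $S^p(E)\to S^p(BI)$ has a filtration with quotients
\[
S^j(\Z\Delta)\otimes S^{p-j}(BI),\qquad1\le j\le p.
\]
The smallest step is the constant object $S^p(\Z\Delta)$. The group $\Delta$ permutes the monomial basis of $S^j(\Z\Delta)$, and the order of each stabiliser divides $j$. So $S^j(\Z\Delta)$ is a free $\Bbbk\Delta$-module for $1\le j<p$. For these $j$, \eqref{eq:dec} gives
\[
H^1\bigl(\Delta;S^j(\Z\Delta)\otimes S^{p-j}(BI)\otimes X\bigr)=H^{1+p-j}\bigl(\Delta;S^j(\Z\Delta)\otimes\Lambda^{p-j}I_\Bbbk\otimes X\bigr)=0.
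\]
Hence $H^1(\Delta;S^p(\Z\Delta)\otimes X)\to H^1(\Delta;Y\otimes X)$ is onto. It follows that $\ker\omega_*$ is the image of the map
\[
H^1(\Delta;S^p(\Z\Delta)\otimes X)\to H^1(\Delta;X)
\]
induced by sending every monomial to $1$. By Shapiro's lemma, this image is generated by corestrictions from subgroups $C$ of order $p$.

If $C=\ker\chi$, then $H^1(C;X)=\Hom(C,X)=0$. Otherwise $C$ maps isomorphically onto $\Delta/\ker\chi$. Then each class in $H^1(C;X)$ is the restriction of a class $z\in H^1(\Delta;X)$ inflated from $\Delta/\ker\chi$, and its corestriction is $pz=0$.
\end{proof}

\begin{prp}\label{prp:twisted}
The class in $H^p(N;\Lambda^pN_\Bbbk)=\operatorname{End}(\Lambda^pN_\Bbbk)$ given by the identity map is not the restriction of a class in $H^p(N\rtimes\Delta;\Lambda^pN_\Bbbk)$.
\end{prp}

For $\Delta=\Z_4$ this recovers the three-dimensional example of \cite[Theorem 4.2]{PP}.

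\begin{proof}
We work in the derived category of $\Bbbk\Delta$-modules. A class restricting to the identity is a morphism $\Bbbk[BN]\to\Lambda^pN_\Bbbk[p]$ which induces the identity on $H_p$. Suppose that it exists. It factors through $P_p(BN)$, because the kernel of $\Bbbk[BN]\to P_p(BN)$ has no homology in degrees $\le p$. By \eqref{eq:dec} we obtain a left inverse
\[
\varrho\colon P_p(BN)\to S^p(BN)
\]
of the inclusion.

For any $\Delta$-lattice $X$ there is a natural map
\[
\mu_X\colon S^p(X\otimes J)\to S^p(X)\otimes\Oo,\qquad\prod_i(x_i\otimes z_i)\mapsto\prod_ix_i\otimes\prod_iz_i.
\]
It is equivariant because $\chi^p=1$. Write $\mu=\mu_\Z\colon S^p(J)\to\Oo$, and consider the composite
\[
P_p(J)\simeq P_p(E\otimes J)\longrightarrow P_p(BN)\xrightarrow{\ \varrho\ }S^p(BN)\xrightarrow{\ \mu_{BI}\ }S^p(BI)\otimes\Oo.
\]
By naturality, its restriction to $S^p(J)$ is $(\omega\otimes1)\circ\mu$. Let $\partial\colon P_{p-1}(J)[-1]\to S^p(J)$ be the connecting morphism of \eqref{eq:passi}. Since $(\omega\otimes1)\circ\mu$ extends to $P_p(J)$, we have $(\omega\otimes1)\circ\mu\circ\partial=0$.

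Now $\mu\circ\partial$ is an element of $H^1(\Delta;X)$ for $X=\Hom_\Bbbk(P_{p-1}(J),\Oo)$, and we have shown that $\omega_*$ annihilates it. By Lemma \ref{lem:inj} it is zero. Hence $\mu$ extends to a $\Bbbk\Delta$-linear map $\varphi\colon P_p(J)\to\Oo$. Define
\[
\ell(z)=\sum_{j=1}^p\frac{(-1)^{j-1}}j\,\varphi\bigl(([z]-1)^j\bigr)\in\Q(\zeta),\qquad z\in J.
\]
This is $\varphi(\log[z])$, computed in $P_p(J)\otimes\Q$, so $\ell$ is additive. The equivariance of $\varphi$ gives $\ell(\zeta z)=\ell(z)$. Hence
\[
p\,\ell(1)=\ell(1+\zeta+\dots+\zeta^{p-1})=0.
\]
On the other hand, the terms with $j<p$ lie in $\Oo$, and $\varphi(([z]-1)^p)=z^p$. So $\ell(1)\in\pm\frac1p+\Oo$. Since $\frac1p\notin\Oo$, this is a contradiction.
\end{proof}

\subsection{Construction of the module}

We now remove the twisted coefficients by enlarging the lattice; compare the six-dimensional example of \cite{LL}. The use of multiplication maps in the proof is known as Lieberman's trick.

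\begin{prp}\label{prp:untwisted}
Let $F$ be a finite group whose order is divisible by $p^2$. There are an $F$-lattice $\Pi$ and a class $y\in H^{p+1}(\Pi;\Z)^F$ which is not the restriction of a class in $H^{p+1}(\Pi\rtimes F;\Bbbk)$.
\end{prp}

\begin{proof}
Choose a subgroup $\Delta\subset F$ of order $p^2$, and put
\[
N'=\Z F\otimes_{\Z\Delta}N,\qquad C=\Lambda^pN',\qquad\Gamma=N'\rtimes F.
\]
The $\Delta$-lattice $N$ is a direct summand of $N'$. So by Proposition \ref{prp:twisted}, the identity class in $H^p(N';C_\Bbbk)$ does not come from $H^p(\Gamma;C_\Bbbk)$. Let $\Pi=N'\oplus C^*$, and let $y$ be the identity map in the K\"unneth summand
\[
H^p(N';\Z)\otimes H^1(C^*;\Z)=\operatorname{End}(C).
\]
This class is invariant. Suppose that it is the restriction of $\tilde y\in H^{p+1}(\Pi\rtimes F;\Bbbk)$. The subgroup $C^*\rtimes F$ is a retract of $\Pi\rtimes F$, and $y$ vanishes on $C^*$. So after subtracting a class pulled back from this retract, we may assume that $\tilde y$ vanishes on $C^*\rtimes F$.

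Consider the spectral sequence of $\Pi\rtimes F=C^*\rtimes\Gamma$, with
\[
E_2^{s,j}=H^s(\Gamma;\Lambda^jC_\Bbbk).
\]
It maps to the spectral sequence of $C^*\rtimes F$, and to that of $C^*\times N'$, which degenerates. The image of $\tilde y$ in $E_\infty^{0,p+1}$ is zero. Its image in $E_\infty^{1,p}\subset H^1(\Gamma;\Lambda^pC_\Bbbk)$ vanishes on $F$. It also vanishes on $N'$, because $y$ has no K\"unneth component of type $(1,p)$. By the inflation--restriction sequence it is zero. Thus $\tilde y$ has filtration at least $2$.

Let $k$ be a primitive root modulo $p$. Multiplication by $k$ on $C^*$ induces an endomorphism $\phi$ of the cohomology of $C^*\rtimes\Gamma$, which acts as $k^j$ on the $j$-th row of the spectral sequence. The class
\[
\prod_{j=2}^{p-1}(\phi-k^j)\,\tilde y
\]
therefore has filtration at least $p$. It restricts to $uy$, where $u=\prod_{j=2}^{p-1}(k-k^j)$ is a unit of $\Bbbk$. Represent its image in $E_\infty^{p,1}$ by an element of $H^p(\Gamma;C_\Bbbk)$. This element restricts on $N'$ to $u$ times the identity class, which is a contradiction.
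\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $p^2$ divide $|F|$, and take $\Pi$ and $y$ from Proposition \ref{prp:untwisted}. If $p=2$, add a trivial summand $\Z$ to $\Pi$ and multiply $y$ by the generator of $H^1(\Z;\Z)$. By the K\"unneth formula, the new class still does not come from $H^*(\Pi\rtimes F;\Bbbk)$. In all cases $y$ now has even degree $2s$, with $2\le s\le p$.

Put $L=\Pi^*$. Then $y\in(\Lambda^{2s}L)^F$, and $EF\times_F\widehat L$ is a classifying space for $\Pi\rtimes F$. Suppose that $y$ is the image of $\xi\in\K_F^0(\widehat L)$. The Chern character of the underlying class is $y$, which is homogeneous. By Newton's formula, the equivariant Chern class $c_s(\xi)\in H^{2s}(\Pi\rtimes F;\Z)$ restricts to $(-1)^{s-1}(s-1)!\,y$. Since $(s-1)!$ is a unit of $\Bbbk$, this contradicts the choice of $y$. Hence $y\notin\I(L)$.

Let $L_1=L\oplus\Z F$ and $L_2=L_1\oplus L_1^*$. The group $F$ acts faithfully on $L_2$, and $y\notin\I(L_2)$ because $L$ is an equivariant retract of $L_2$. Let $\theta$ be an irrational multiple of the standard symplectic form on $L_1\oplus L_1^*$. It is $F$-invariant, and $A_\theta$ is simple, being a tensor product of irrational rotation algebras.

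For a large integer $t$, the class $y+t[1]\in\K_0(A_\theta)$ has positive trace. By (F3) it is the class of a module $\E$, and $\E$ is isomorphic to all its translates. As $1\in\I(L_2)$, none of the classes $[\E\oplus A_\theta^{\,j}]$ lies in $\I(L_2)$. By Proposition \ref{prp:deform}, none of these modules extends.
\end{proof}

\begin{rmk}
For $F=\Z_4$ the lattice $L$ in the last proof has rank $3+3+1=7$. It is faithful, and it carries a non-zero invariant alternating form, since $\pm i$ are eigenvalues of the generator. So an invariant module which does not extend already exists over a non-rational torus of dimension $7$.
\end{rmk}

\begin{rmk}
Proposition \ref{prp:untwisted} and \cite[Corollary 4.2]{AGPP} together determine the orders for which the collapse conjectured in \cite{AGPP} holds. For a finite cyclic group $F$, the integral Lyndon--Hochschild--Serre spectral sequence of $\Pi\rtimes F$ collapses for all $F$-lattices $\Pi$ if and only if $|F|$ is square-free.
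\end{rmk}

\begin{qst}
We leave two problems open.
\begin{itemize}
\item Which finite groups satisfy the conclusion of Theorem \ref{thmA}(ii) for all of their actions?
\item By the proof of Theorem \ref{thmB}(ii), the cokernel of $r\colon\K_0(A_\theta\rtimes F)\to\K_0(A_\theta)^F$ is annihilated by $\nu$. By Theorem \ref{thmC} this bound is optimal when $\nu$ is prime. Is it optimal for every finite group?
\end{itemize}
\end{qst}

\begin{thebibliography}{99}

\bibitem{AGPP} A.~Adem, J.~Ge, J.~Pan and N.~Petrosyan. Compatible actions and cohomology of crystallographic groups. {\em J. Algebra}, 320:341--353, 2008.

\bibitem{At} M.~F. Atiyah. Riemann surfaces and spin structures. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 4:47--62, 1971.

\bibitem{AS} M.~F. Atiyah and G.~B. Segal. Equivariant $K$-theory and completion. {\em J. Differential Geom.}, 3:1--18, 1969.

\bibitem{BEEK} O.~Bratteli, G.~A. Elliott, D.~E. Evans and A.~Kishimoto. Noncommutative spheres. I. {\em Internat. J. Math.}, 2:139--166, 1991.

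\bibitem{Ch} S.~Chakraborty. Tracing projective modules over noncommutative orbifolds. {\em J. Noncommut. Geom.}, 17:385--406, 2023.

\bibitem{CK} S.~Chakraborty and P.~K. Kundu. Equivariant Morita equivalence for finite cyclic group actions on noncommutative tori. Preprint, arXiv:2610.38695.

\bibitem{CL} S.~Chakraborty and F.~Luef. Metaplectic transformations and finite group actions on noncommutative tori. {\em J. Operator Theory}, 82:147--172, 2019.

\bibitem{Co} A.~Connes. $C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle. {\em C. R. Acad. Sci. Paris S\'er. A-B}, 290:A599--A604, 1980.

\bibitem{CR} C.~W. Curtis and I.~Reiner. {\em Methods of representation theory. Vol. I}. Wiley, New York, 1981.

\bibitem{DL} J.~F. Davis and W.~L\"uck. The topological K-theory of certain crystallographic groups. {\em J. Noncommut. Geom.}, 7:373--431, 2013.

\bibitem{ELPW} S.~Echterhoff, W.~L\"uck, N.~C. Phillips and S.~Walters. The structure of crossed products of irrational rotation algebras by finite subgroups of $\mathrm{SL}_2(\Z)$. {\em J. Reine Angew. Math.}, 639:173--221, 2010.

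\bibitem{EGM} C.~Eckhardt, E.~Gillaspy and P.~McKenney. Finite decomposition rank for virtually nilpotent groups. {\em Trans. Amer. Math. Soc.}, 371:3971--3994, 2019.

\bibitem{El} G.~A. Elliott. On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group. In {\em Operator algebras and group representations, Vol. I (Neptun, 1980)}, pages 157--184. Pitman, Boston, 1984.

\bibitem{EV} U.~Enstad and E.~Vilalta. $\mathcal Z$-stability of twisted group C*-algebras of nilpotent groups. Preprint, arXiv:2503.18088.

\bibitem{Ha} U.~Haagerup. Quasitraces on exact C*-algebras are traces. {\em C. R. Math. Acad. Sci. Soc. R. Can.}, 36:67--92, 2014.

\bibitem{HRW} I.~Hirshberg, M.~R{\o}rdam and W.~Winter. $C_0(X)$-algebras, stability and strongly self-absorbing C*-algebras. {\em Math. Ann.}, 339:695--732, 2007.

\bibitem{JL} J.~A. Jeong and J.~H. Lee. Finite groups acting on higher dimensional noncommutative tori. {\em J. Funct. Anal.}, 268:473--499, 2015.

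\bibitem{LL} M.~Langer and W.~L\"uck. On the group cohomology of the semi-direct product $\Z^n\rtimes_\rho\Z/m$ and a conjecture of Adem--Ge--Pan--Petrosyan. {\em J. Pure Appl. Algebra}, 216:1318--1339, 2012. arXiv:1105.4772.

\bibitem{Mu} D.~Mumford, with M.~Nori and P.~Norman. {\em Tata lectures on theta. III}. Birkh\"auser, Boston, 1991.

\bibitem{PP} N.~Petrosyan and B.~Putrycz. On cohomology of crystallographic groups with cyclic holonomy of split type. {\em J. Algebra}, 367:237--246, 2012. arXiv:1106.4216.

\bibitem{Pe} A.~Petrov. Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator. arXiv:2302.11389.

\bibitem{Ri80} M.~A. Rieffel. Actions of finite groups on C*-algebras. {\em Math. Scand.}, 47:157--176, 1980.

\bibitem{Ri88} M.~A. Rieffel. Projective modules over higher-dimensional noncommutative tori. {\em Canad. J. Math.}, 40:257--338, 1988.

\bibitem{Ro} M.~R{\o}rdam. The stable and the real rank of $\mathcal Z$-absorbing C*-algebras. {\em Internat. J. Math.}, 15:1065--1084, 2004.

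\bibitem{SV} L.~J. S\'anchez Salda\~na and M.~Vel\'asquez. On the $K$-theory of groups of the form $\Z^n\rtimes\Z/m$ with $m$ square-free. Preprint, arXiv:2410.09263.

\bibitem{Sl} J.~Slawny. On factor representations and the C*-algebra of canonical commutation relations. {\em Comm. Math. Phys.}, 24:151--170, 1972.

\bibitem{To} B.~Totaro. Cohomology of semidirect products. {\em J. Algebra}, 182:469--475, 1996.

\bibitem{Wa95} S.~Walters. Projective modules over the non-commutative sphere. {\em J. London Math. Soc. (2)}, 51:589--602, 1995.

\bibitem{Wa00} S.~Walters. Chern characters of Fourier modules. {\em Canad. J. Math.}, 52:633--672, 2000.

\bibitem{We} A.~Weil. Sur certains groupes d'op\'erateurs unitaires. {\em Acta Math.}, 111:143--211, 1964.

\bibitem{Wi} W.~Winter. Decomposition rank and $\mathcal Z$-stability. {\em Invent. Math.}, 179:229--301, 2010.

\end{thebibliography}
\end{document}
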